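\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Res}{Res}
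\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title[Which random FPUT lattices are approximated by KdV]{Which Random FPUT Lattices Are Approximated by KdV Equations, and How Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small, long waves in a Fermi--Pasta--Ulam--Tsingou lattice with stationary ergodic masses. We prove that the Korteweg--de Vries approximation is valid if and only if the partial sums of the masses have bounded variance. For the transparent lattice of McGinnis and Wright, the error almost surely has exact order $\ep^{5/2}$, which confirms their conjecture. For their translucent lattice, it has exact order $\ep^2$. The upper bounds rest on a local energy estimate along moving rays, and the converse on scattering by a finite slab.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Fermi--Pasta--Ulam--Tsingou (FPUT) lattice
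\begin{equation}\label{FPUT}
\dot q=\delta^+p,\qquad m\,\dot p=\delta^-(q+q^2).
\end{equation}
The unknowns $q(j,t)$ and $p(j,t)$ are real, $j\in\Z$, the masses $m(j)$ are positive, and $\delta^\pm f(j)=\pm(f(j\pm1)-f(j))$. For data of amplitude $\ep^2$ and wavelength $1/\ep$, one hopes to describe the solution by two profiles solving the Korteweg--de Vries (KdV) equations
\begin{equation}\label{KdV}
2A_T+\mu A_{xxx}+(A^2)_x=0,\qquad 2B_T-\mu B_{xxx}-(B^2)_x=0 .
\end{equation}
The error of this description is
\begin{equation}\label{err}
\cE(\ep):=\sup_{|t|\le T_0/\ep^3}\big\|(q,p)(t)-\ep^2(A+B,\,B-A)\big\|_{\ell^2\times\ell^2},
\end{equation}
where $A$ is evaluated at $(\ep(j-t),\ep^3t)$ and $B$ at $(\ep(j+t),\ep^3t)$. The solution has norm of order $\ep^{3/2}$, so the approximation is \emph{valid} when $\cE=o(\ep^{3/2})$. The following is known.
\begin{itemize}
\item For constant masses the approximation was justified in \cite{SW}, and for periodic masses in \cite{CCPS,GMWZ}. The error is $O(\ep^{5/2})$. Recent work on constant masses reaches rough data and logarithmically longer times \cite{HJ,KL}.
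\item McGinnis and Wright \cite{MW} treated the \emph{transparent} lattice $m=1+\delta^+\delta^-\zeta$, with $\zeta(j)$ i.i.d. They proved that $\cE=O(\ep^2\sqrt{|\ln\ep|})$ almost surely. To our knowledge this is the best rigorous result for disordered masses.
\item For i.i.d.\ masses, the linear lattice is approximated by a wave equation for times $O(1/\ep)$ \cite{MW0}. On longer time scales simulations show attenuation \cite{MW}. For random springs, attenuation is analyzed by a formal modulation expansion in \cite{HMWW}.
\end{itemize}
The paper \cite{MW} conjectures the bound $O(\ep^{5/2})$ for the transparent lattice. It also asks whether KdV is valid for the \emph{translucent} lattice $m=1+\delta^-\zeta$, and whether some natural condition can replace transparency. We settle all three questions.

\begin{assumption}\label{hyp}
The sequence $m(j)$ is stationary and ergodic, $\Ex\, m(0)=1$, and $0<m_-\le m(j)\le m_+<\infty$ for constants $m_\pm$.
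\end{assumption}

The decisive condition is
\begin{equation}\label{BV}
\sup_{n\ge1}\Var\big(m(1)+\dots+m(n)\big)<\infty .
\end{equation}
This is the strongest of the standard classes of hyperuniformity in one dimension \cite{Tor}. By a theorem of Robinson and Leonov (see \cite[Theorem 1.1]{Br}), it holds if and only if $m=1+\delta^-\chi$ with $\chi$ stationary and square integrable. We take $\chi$ to be a shift-covariant function of $m$ with mean zero, which determines it, and we put
\begin{equation}\label{mu}
\mu=\tfrac1{12}+\Ex\,\chi(0)^2 .
\end{equation}
In the two named examples, the $\zeta(j)$ are i.i.d.\ with mean zero and variance $\sigma^2$. The transparent lattice has $\operatorname{supp}\zeta(0)\subset(-\frac14,\frac14)$, $\chi=\delta^+\zeta$ and $\mu=\frac1{12}+2\sigma^2$. The translucent lattice has $\operatorname{supp}\zeta(0)\subset(-\frac12,\frac12)$, $\chi=\zeta$ and $\mu=\frac1{12}+\sigma^2$.

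In brief, our result is that for nonzero data and $\sigma>0$, almost surely,
\begin{gather*}
\text{the KdV approximation is valid}\iff\eqref{BV}\text{ holds},\\
\cE\asymp\ep^{5/2}\ \text{ (transparent)},\qquad \cE\asymp\ep^{2}\ \text{ (translucent)}.
\end{gather*}
The full statement is Theorem \ref{main}. It covers all the data allowed in \cite{MW}. In particular it proves that KdV fails for nonconstant i.i.d.\ masses, as predicted there.

\begin{remark}
The loss in \cite{MW} comes from integrating the $\ell^2$ norm of the residual over the whole time interval. The leading part of the residual, however, travels with the pulse and excites waves that move in the opposite direction. Each such wave meets the pulse only briefly. Lemma \ref{local} turns this observation into an estimate.
\end{remark}

Several of our tools have a history. The energy argument of Section \ref{general} is that of \cite{SW,GMWZ,MW}. Viewing a lattice as a string goes back to Stieltjes and Krein. The role of square integrability in one-dimensional scattering, and the use of the logarithm of a transmission coefficient, are familiar from \cite{DK,Den,BD}. Lemma \ref{local} is a multiplier estimate in the style of Morawetz and Kato. For dispersive corrections to linear waves in random media, see \cite{BG,DGR}.

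Section \ref{prelim} fixes notation and Section \ref{general} recalls the energy estimate. Section \ref{string} rewrites the lattice as a string, and Section \ref{estimates} proves the upper bounds. Section \ref{slabs} studies the obstructions. The main theorem is assembled in Section \ref{event}, and Section \ref{next} lists open questions.

\section{Preliminaries}\label{prelim}

\subsection{Function spaces}
Let $\la x\ra=(1+x^2)^{1/2}$ and
$$\|F\|_{X^k}:=\|F\|_{H^k}+\|xF\|_{H^{k-2}} .$$
The space $X^7$ contains the space $H^7(1)$ used in \cite{MW}. We have $|F(x)|\ls\la x\ra^{-1}\|F\|_{X^3}$. Since $xe^{s\partial^3}=e^{s\partial^3}(x-3s\partial^2)$, the Airy group is bounded on $X^k$ for bounded $s$.

For $H^7$ data, \eqref{KdV} has a global solution, continuous in $H^7$, and $\la x\ra^{-1}\partial_x^8A$ is square integrable on $\R\times[-T_0,T_0]$ \cite{Kato}. The function $v=xA$ solves $2v_T+\mu v_{xxx}+2Av_x=3\mu A_{xx}+2A^2$. The usual $H^5$ energy estimate for $v$ therefore propagates $X^7$. By the product rule, $X^7$ data give
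\begin{equation}\label{reg}
A,B\in L^\infty([-T_0,T_0];X^7),\qquad A^2,B^2\in L^\infty([-T_0,T_0];X^7)\cap L^2([-T_0,T_0];X^8).
\end{equation}

\subsection{Rescaling}
Write the solution of \eqref{FPUT} as $\ep^2u(j,\ep t)$. From now on $t$ is the rescaled time, $(q,p)$ denotes the components of a rescaled state, and $\Lambda:=T_0/\ep^2$. Then
\begin{equation}\label{scaled}
\dot u=L\big(u+\ep^2\cN(u)\big),\qquad L(q,p)=\ep^{-1}(\delta^+p,\,m^{-1}\delta^-q),\qquad \cN(q,p)=(q^2,0).
\end{equation}
The operator $L$ is skew-adjoint for the Hilbert norm $\|(q,p)\|^2:=\frac\ep2\sum(q^2+mp^2)$. We write $\Pi_K$ for the spectral projection of $\ii L$ on $[-K,K]$. The discrete Sobolev inequality reads
\begin{equation}\label{sob}
\|W\|_{\ell^\infty}^2\ls\|W\|\,\|LW\| .
\end{equation}
For a pair of functions $V=(\alpha,\beta)$ on $\R$, let $J_0V(j):=(\alpha+\beta,\beta-\alpha)(\ep j)$. Then $\|J_0V\|+\|LJ_0V\|\ls\|V\|_{H^1}$. With
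$$\bA(x,t):=\big(A(x-t,\ep^2t),\,B(x+t,\ep^2t)\big)$$
we have $\cE\asymp\ep^{3/2}\sup_{|t|\le\Lambda}\|u-J_0\bA\|$.

\subsection{$O$ and $\ls$ notation}
Estimates are asserted for all sufficiently small $\ep$. Constants and the threshold for $\ep$ may depend on $T_0$, the data and the realization of the masses. For lattice states, $O(\cdot)$ refers to the norm $\|\cdot\|$. The imaginary unit is $\ii$.

\section{Approximation in general}\label{general}

The next lemma is \cite[Theorem 3.1]{MW} with the residual integrated in time.

\begin{lemma}\label{stab}
Let $u$ solve \eqref{scaled} and let $\tilde u=(\tilde q,\tilde p)$ be $C^1$ between $t_0$ and $t_1$. Suppose that $\|u(t_0)\|$ and $\|\tilde u\|$ are $O(1)$ and that $\|\partial_t\tilde q\|_{\ell^\infty}\le K$. Put $\Res:=L(\tilde u+\ep^2\cN(\tilde u))-\partial_t\tilde u$. Then, with $C$ independent of $K$,
$$\sup_t\|u-\tilde u\|\le Ce^{CK\ep^2|t_1-t_0|}\Big(\|u(t_0)-\tilde u(t_0)\|+\Big|\int_{t_0}^{t_1}\|\Res\|\,dt\Big|\Big).$$
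\end{lemma}

\begin{proof}
The quantity $\|u\|^2+\frac13\ep^3\sum q^3$ is conserved, and $\ep^2\|q\|_{\ell^\infty}\ls\ep^{3/2}\|u\|$. Hence $u$ is global and $\|u\|\ls1$. With $(\eta,\xi)=u-\tilde u$,
$$H:=\ep\sum\Big(\tfrac12m\xi^2+\tfrac12(1+2\ep^2\tilde q)\eta^2+\tfrac13\ep^2\eta^3\Big)$$
is comparable to $\|u-\tilde u\|^2$. Summation by parts gives $|\dot H|\ls\|\Res\|H^{1/2}+K\ep^2H$, and Gr\"onwall's inequality applies.
\end{proof}

\section{The lattice as a string}\label{string}

Until Section \ref{sizes} nothing is random. We assume $m_-\le m=1+\delta^-\chi\le m_+$ for a real sequence $\chi$, and we fix $\mu\ge\frac1{12}$. With $n_\ep:=\lceil6T_0/\ep^3\rceil$, put
\begin{gather*}
\rho_1:=\ep\max_{|j|\le n_\ep}(1+|\chi(j)|),\qquad
\rho_2:=\ep^3\max_{|i|,|k|\le n_\ep}\Big|\sum_{j=i}^k\big(\chi(j)^2+\tfrac1{12}-\mu\big)\Big|,\\
\rho_3:=\Big(\ep^5\sum_{|j|\le n_\ep}\max_{0\le n\le1/\ep}\Big|\sum_{l=j}^{j+n}\chi(l)\Big|^2\Big)^{1/2},\qquad \rho:=\rho_1+\rho_2+\rho_3 .
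\end{gather*}
We assume that $\rho\to0$ as $\ep\to0$. Let $\rho_*:=\rho$ if $\chi$ is bounded, and $\rho_*:=\rho^{2/3}$ otherwise.

\subsection{An exact continuum system}
Let $x_j:=\ep(j+\chi(j)/2)$ and $S_j:=[x_j-\ep/4,\,x_j+\ep/4]$. The gap $M_j$ between $S_{j-1}$ and $S_j$ has length $\ep m(j)/2$. Put $h=-1$ on the $S_j$ and $h=1$ on the $M_j$. There is a primitive $\psi$ of $h$ with $\psi(x_j)=\ep\chi(j)/2$ for all $j$.

Given a state $W=(q,p)$, extend $q$ and $p$ continuously to $\R$ as follows. The function $q$ equals $q(j)$ on $S_j$ and is affine on $M_j$. The function $p$ equals $p(j)$ on $M_j$ and is affine on $S_j$. Write $q=a+b$ and $p=b-a$. Then
$$\|W\|^2=\int(a^2+b^2-2hab)\,dx,\qquad\|(a,b)\|_{L^2}\ls\|W\|,\qquad\|(a_x,b_x)\|_{L^2}\ls\|LW\| .$$
The equation $\dot W=LW$ becomes $(1-h)q_t=p_x$ and $(1+h)p_t=q_x$, that is,
\begin{equation}\label{ab}
a_t+a_x=hb_t,\qquad b_t-b_x=ha_t .
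\end{equation}

For $V=(\alpha,\beta)$, let $JV$ be the state whose components at $j$ are the average of $\alpha+\beta$ over $S_j$ and the average of $\beta-\alpha$ over $M_j$. Directly from the definitions,
\begin{equation}\label{pair}
\la W,JV\ra=\int\big(a\alpha+b\beta-h(a\beta+b\alpha)\big)dx,\qquad\la LW,JV\ra=\int(a\alpha_x-b\beta_x)\,dx .
\end{equation}
Thus $\|JV\|\ls\|V\|_{L^2}$ and $\|LJV\|\ls\|V\|_{H^1}$. If $\dot W=LW$, then
\begin{equation}\label{dual}
\begin{gathered}
\frac d{dt}\la W,JV\ra=\int(aR_1+bR_2)\,dx,\\
R_1:=\alpha_t+\alpha_x-h\beta_t,\qquad R_2:=\beta_t-\beta_x-h\alpha_t .
\end{gathered}
\end{equation}

\subsection{Where the dispersion coefficient comes from}

\begin{lemma}\label{psi}
For $|x|,|y|\le5\Lambda$ we have $|\psi(x)|\ls\rho_1$ and
\begin{equation}\label{psi2}
\int_y^x\psi^2=\tfrac\mu4\ep^2(x-y)+O(\rho).
\end{equation}
On $[-4\Lambda,4\Lambda]$ we can write $\psi=Y+Z'$, where $Y$ and $Z$ are $O(\rho)$ in both $L^2$ and $L^\infty$.
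\end{lemma}

\begin{proof}
For $|j|\le n_\ep$ we have $|x_j-\ep j|\le\rho_1$, and the corresponding intervals cover $[-5\Lambda,5\Lambda]$. This gives the first claim. Next,
$$\psi^k=(1-h)\psi^k+\frac{(\psi^{k+1})'}{k+1},\qquad 2\int_{S_j}\psi=\frac{\ep^2}2\chi(j),\qquad2\int_{S_j}\psi^2=\frac{\ep^3}4\Big(\chi(j)^2+\frac1{12}\Big).$$
There are $(x-y+O(\rho))/\ep$ intervals $S_j$ between $y$ and $x$, so the case $k=2$ gives \eqref{psi2}. In particular $\|\psi\|_{L^2(-5\Lambda,5\Lambda)}\ls1$.

For $0\le r\le\frac12$ let $H(x,r):=\int_x^{x+r}\psi$, and let $S_j$ be the first such interval to the right of $x$. The case $k=1$ gives
$$|H(x,r)|\ls\ep^2\max_{0\le n\le1/\ep}\Big|\sum_{l=j}^{j+n}\chi(l)\Big|+\rho\big(|\psi(x)|+|\psi(x+r)|\big)+\ep^2 .$$
Hence $H(\cdot,r)=O(\rho)$ in $L^2(-4\Lambda,4\Lambda)$, and the same bound in $L^\infty$ is clear. Take $Y=2H(\cdot,\frac12)$ and $Z=-2\int_0^{1/2}H(\cdot,r)\,dr$.
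\end{proof}

Fix a cutoff $0\le\vartheta\le1$ that equals $1$ on $[-3\Lambda,3\Lambda]$, is supported in $[-4\Lambda,4\Lambda]$, and has $|\vartheta'|\ls\ep^2$. With $\varphi:=\vartheta\psi$,
\begin{equation}\label{split}
h=\varphi'+\tilde h,\qquad\tilde h\text{ bounded and supported in }|x|\ge3\Lambda .
\end{equation}
The effective linear flow is
$$E(t):=\exp t\big(L_0+\tfrac\mu2\ep^2L_0^3\big),\qquad L_0(\alpha,\beta):=(-\alpha_x,\beta_x).$$
A \emph{pulse with profile $F$} is a pair $(F(x-y),0)$ or $(0,F(x-y))$ with $|y|\le\Lambda$.

\begin{lemma}\label{static}
If $V$ is a pulse with profile $F$, then
$$\|JV-J_0V\|+\|(1-L)^{-1}J(1-L_0)V-JV\|\ls\rho_1\|F\|_{X^4}.$$
\end{lemma}

\begin{proof}
Let $\|F\|_{X^4}=1$, so that $|V|+|V_x|\ls\la x-y\ra^{-1}$. For $|j|\le n_\ep$, the intervals $S_j$ and $M_j$ lie within $O(\rho_1)$ of $\ep j$. The remaining sites contribute $O(\Lambda^{-1/2})=O(\ep)$. This bounds the first term.

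The second term is the norm of $(1-L)^{-1}(LJV-JL_0V)$. Pair this with a unit vector $W_0$, and let $W=(1+L)^{-1}W_0$. By \eqref{pair} the result is $\int h(a\beta_x-b\alpha_x)$, and $\|(a,b)\|_{H^1}\ls1$. Insert \eqref{split} and integrate $\varphi'$ by parts. The result is $O(\rho_1+\Lambda^{-1})$.
\end{proof}

\section{Estimates on the approximators and residuals}\label{estimates}

If $\chi$ is bounded, put $K=\infty$ and $\Gamma=1$. Otherwise put $K=\rho^{-2/3}$ and $\Gamma=K^{1/2}$. In both cases $\Gamma\rho+K^{-1}\ls\rho_*$.

\subsection{Local energy along a ray}
Fix $|y|\le\Lambda$. Let $\xi=x-y-t$ and $w=w(\xi)=\la\xi\ra^{-2}$. Double integrals are over $x\in\R$ and a time interval in $[-\Lambda,\Lambda]$.

\begin{lemma}\label{local}
If $\dot W=LW$ and $W=\Pi_KW$, then
\begin{align}
\iint_{|x|\le4\Lambda}w\,\psi^2(a^2+b^2)&\ls\Gamma^2\|W\|^2,\label{trace}\\
\iint w\,b^2&\ls\Gamma^2\big(\|W\|^2+\|LW\|^2\big).\label{mor}
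\end{align}
\end{lemma}

\begin{proof}
If $\chi$ is bounded, then $\psi^2\ls\ep^2$ and \eqref{trace} is immediate. Otherwise $a^2+b^2\ls K\|W\|^2$ pointwise by \eqref{sob}, and we use $\int w\,dt\le\pi$ and \eqref{psi2}.

The density $e=\frac12(a^2+b^2)-hab$ is nonnegative, and \eqref{ab} gives $e_t+\frac12(a^2-b^2)_x=0$. Therefore
$$\frac d{dt}\int e\arctan\xi\,dx=-\int w(b^2-hab)\,dx,$$
and so $\iint wb^2\le C\|W\|^2+\iint whab$. On the support of $\tilde h$ we have $w\le\Lambda^{-2}$, so every term containing $\tilde h$ is $O(\|W\|^2)$. It remains to estimate $\iint w\varphi'ab$. By \eqref{ab},
$$(ab)_x=(ab)_t-2a_tb+\tfrac12h(b^2-a^2)_t .$$
Integrate by parts in $x$ and then in $t$. The boundary terms are $O(\|W\|^2)$, and we obtain
$$\iint w\varphi'ab=2\iint\varphi\,(wa_t-w'a)\,b-\frac12\iint w'\varphi h\,(b^2-a^2)+O(\|W\|^2).$$
Since $\varphi h=\frac12(\varphi^2)'+\varphi\tilde h$, the second term on the right equals
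$$\frac14\iint\varphi^2\,\partial_x\big[w'(b^2-a^2)\big]+O(\|W\|^2).$$
Now $|w'|+|w''|\ls w$, and $|a_x|,|b_x|\le|a_t|+|b_t|$. It follows that
$$\iint wb^2\le\frac12\iint wb^2+C\iint w\varphi^2(a^2+b^2+a_t^2+b_t^2)+C\|W\|^2 .$$
Apply \eqref{trace} to $W$ and to $LW$.
\end{proof}

\subsection{The linear flow}

\begin{proposition}\label{linear}
If $V$ is a pulse with profile $F$ and $|t|\le\Lambda$, then
$$\|e^{tL}JV-JE(t)V\|\ls\rho_*\|F\|_{X^6}.$$
\end{proposition}

\begin{proof}
Equations \eqref{ab}--\eqref{dual} and Lemma \ref{psi} keep their form under $x\mapsto-x$, $a\leftrightarrow b$. So we may take $V=(F(x-y),0)$, with $\|F\|_{X^6}=1$. Let $F_\flat$ be a smooth Fourier truncation of $F$ to frequencies at most $2/\rho$. Then $\|F_\flat\|_{X^6}\ls1$ and $\|F-F_\flat\|_{L^2}\ls\rho$.

\emph{Step 1: the approximator.} For $|x|\le4\Lambda$ put
$$s(x):=2\int_y^x\psi^2,\qquad f(x,t):=\big(e^{-s(x)\partial^3}F_\flat\big)(x-y-t).$$
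Write $z=\partial_t$. Functions of $z$ and $x$ act on $f$ as Fourier multipliers in $t$, and only $z\in\ii[-2/\rho,2/\rho]$ matters. Suppose that such a symbol $r$ and its $z$-derivative are bounded by $\la|z|\ra^n$. Since $s$ is bounded, Plancherel's theorem gives, for each $x$,
\begin{equation}\label{symbol}
\|\la\xi\ra\,rf\|_{L^2_t}\ls1\quad(n\le4),\qquad|rf|\ls\la\xi\ra^{-1}\quad(n\le3).
\end{equation}
Define
\begin{gather*}
\mathsf c=\cos(z\psi),\qquad\mathsf s=\sin(z\psi),\qquad\mathsf g=-2z^2Z,\qquad\mathsf d=2z^3\psi^2,\\
\alpha=(\mathsf c+\mathsf{sg})f,\qquad\beta=(\mathsf{cg}-\mathsf s)f,\qquad V^\sharp=\vartheta\,(\alpha,\beta).
\end{gather*}
By \eqref{symbol}, $|\alpha-f|+|\beta|\ls\rho\la\xi\ra^{-1}$. By \eqref{psi2}, $s(x)=\frac\mu2\ep^2t+O(\rho+\ep^2|\xi|)$. Hence $f$ differs from $(e^{-\mu\ep^2t\partial^3/2}F_\flat)(\xi)$ by $O(\rho\la\xi\ra^{-1}+\ep^2)$. Where $\vartheta\ne1$ we have $|\xi|\ge\Lambda$. Integrating in $x$,
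\begin{equation}\label{close}
\|V^\sharp(t)-E(t)V\|_{L^2}\ls\rho\qquad(|t|\le\Lambda).
\end{equation}

\emph{Step 2: the residuals.} We have $f_x=(\mathsf d-z)f$ and $\mathsf g_x=-2z^2(\psi-Y)$. Substitute $(\alpha,\beta)$ into \eqref{dual}. The $x$-derivatives of $\mathsf c$ and $\mathsf s$ cancel every term containing $h$. What remains is $R_k=r_kf$, where
\begin{align*}
r_1&=2z^2\psi\,(z\psi\mathsf c-\mathsf s)+\mathsf s\,(2z^2Y+\mathsf{gd}),\\
r_2&=2z\,(z\psi\mathsf c-\mathsf s)+\mathsf{sd}+\mathsf c\,(2z\mathsf g-2z^2Y-\mathsf{gd}).
\end{align*}
Let $G:=|Y|+|Z|+\rho|\psi|$. It is $O(\rho)$ in $L^2$ and in $L^\infty$ on $[-4\Lambda,4\Lambda]$. Since $|z\psi|\ls1$, we have $|\mathsf s|\ls|z\psi|$ and $|z\psi\mathsf c-\mathsf s|\ls|z\psi|^3$. Therefore
\begin{equation}\label{r12}
|r_1|\ls|\psi|\,G\,\la|z|\ra^4,\qquad|r_2|\ls G\,\la|z|\ra^3,
\end{equation}
and the $z$-derivatives obey the same bounds.

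\emph{Step 3: duality.} Let $W=\Pi_KW$ solve $\dot W=LW$, with $\|W\|=1$. By \eqref{dual},
$$\big\la W(t),\,JV^\sharp(t)-e^{tL}JV^\sharp(0)\big\ra=\iint\vartheta aR_1+\iint\vartheta bR_2+\iint\vartheta'(a\alpha-b\beta).$$
The last term is $O(\Lambda\cdot\ep^2\cdot\Lambda^{-1/2})=O(\ep)$. By \eqref{symbol}, \eqref{r12} and \eqref{trace}, the first is at most
$$C\Big(\iint\vartheta w\psi^2a^2\Big)^{1/2}\|G\|_{L^2}\ls\Gamma\rho .$$
For the second, let $\tilde W=(1-L)^{-1}W$, so that $b=\tilde b-\tilde b_t$. Then
$$\iint\vartheta bR_2=\iint\vartheta\,\tilde b\,(1+z)R_2-\Big[\int\vartheta\,\tilde bR_2\,dx\Big]_0^t .$$
The double integral is $O(\Gamma\rho)$, by \eqref{mor} for $\tilde W$ and the first bound in \eqref{symbol}. The boundary terms are $O(\rho)$, by the second bound in \eqref{symbol}.

Together with \eqref{close}, this shows $\|\Pi_K(e^{tL}JV-JE(t)V)\|\ls\Gamma\rho$. Finally $\|(1-\Pi_K)U\|\le K^{-1}\|LU\|$ for every state $U$, and $L$ applied to either term is $O(1)$.
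\end{proof}

\subsection{The nonlinear flow}

\begin{theorem}\label{det}
Under the assumptions of Section \ref{string}, let $A$ and $B$ solve \eqref{KdV} with data in $X^7$, and let $u$ solve \eqref{scaled} with $u(0)=J_0\bA(0)$. Then
$$\sup_{|t|\le\Lambda}\|u-J_0\bA\|\ls\rho_* .$$
If $\chi$ is bounded, $0<T\le T_0$ and $|t|\le T/\ep^2$, then also
\begin{equation}\label{short}
u-J_0\bA=e^{tL}u(0)-J_0E(t)\bA(0)+O(\ep+T\rho),
\end{equation}
with a constant independent of $T$.
\end{theorem}

\begin{proof}
Here $A$ and $B$ stand for the components of $\bA$. Put
$$\bG:=\tfrac12\partial_x(A^2+B^2)\,(-1,1),\qquad\bV(t):=E(t)\bA(0)+\ep^2\int_0^tE(t-s)\bG(s)\,ds .$$
By \eqref{KdV}, the pair $\bA-\frac{\ep^2}4(B^2,A^2)$ solves the same forced linear equation as $\bV$, up to a term that is $O(\ep^4)$ in $H^1$. Hence $\|\bV-\bA\|_{H^1}\ls\ep^2$.

We take as approximator $\tilde u:=(1-L)^{-1}\hat u$, where
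$$\hat u(t):=e^{tL}J(1-L_0)\bA(0)+\ep^2\int_0^te^{(t-s)L}J(1-L_0)\bG(s)\,ds .$$
Each $(1-L_0)\bG(s)$ is a sum of four pulses centered at $\pm s$. By \eqref{reg}, the $X^6$ norms of their profiles have integral $O(\ep^{-2})$ in $s$. Proposition \ref{linear} therefore gives $\hat u=J(1-L_0)\bA+O(\rho_*)$. Using Lemma \ref{static} and $L\tilde u=\tilde u-\hat u$, we get
\begin{equation}\label{tilde}
\tilde u=J_0\bA+O(\rho_*),\qquad L\tilde u=J_0L_0\bA+O(\rho_*).
\end{equation}
The formula for $\hat u$ also gives $\|\hat u\|+\|L\hat u\|\ls1$. Thus $\tilde u$, $L\tilde u$ and $L^2\tilde u$ are $O(1)$. Since
$$\partial_t\tilde u=L\tilde u+\ep^2(1-L)^{-1}J(1-L_0)\bG,$$
both $\tilde u$ and $\partial_t\tilde u$ are bounded in $\ell^\infty$ by \eqref{sob}. By Lemma \ref{static},
$$\Res=\ep^2\big(L\cN(\tilde u)-J_0\bG+O(\rho_1)\big).$$

The first component of $L\cN(\tilde u)$ vanishes. The second is $\tilde q(j)+\tilde q(j-1)$ times the second component of $L\tilde u$. By \eqref{tilde} it equals $\partial_x(A+B)^2$ sampled at $\ep j$, up to $O(\rho_*)$. Moreover $|\partial_x(AB)|\ls\la x-t\ra^{-1}\la x+t\ra^{-1}$. Hence
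$$\|\Res\|\ls\ep^2\big(\rho_*+\la t\ra^{-1}\big).$$
Also $\tilde u(0)=u(0)+O(\rho_1)$. For $|t|\le T/\ep^2$, Lemma \ref{stab} now gives
$$\|u-\tilde u\|\ls\rho_1+T\rho_*+\ep^2|\ln\ep| .$$
With \eqref{tilde}, this proves the first claim.

If $\chi$ is bounded, then $\rho_1\ls\ep$, and Lemma \ref{static} gives
$$\tilde u=e^{tL}u(0)+\ep^2\int_0^te^{(t-s)L}J\bG(s)\,ds+O(\ep).$$
The profiles of $\bG$ are bounded in $X^6$. By Proposition \ref{linear}, the integral term equals $J(\bV-E(t)\bA(0))+O(T\rho)$. Replacing $\bV$ by $\bA$ and $J$ by $J_0$ yields \eqref{short}.
\end{proof}

\subsection{The size of $\rho$}\label{sizes}

\begin{lemma}\label{rho}
Assume Hypothesis \ref{hyp} and \eqref{BV}, and define $\mu$ by \eqref{mu}. Then $\rho\to0$ almost surely. Moreover, almost surely, $\rho\ls\ep$ for the transparent lattice and $\rho\ls\ep^{1/2}$ for the translucent lattice.
\end{lemma}

\begin{proof}
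Birkhoff's theorem gives $\rho_2\to0$. Let $\chi^*=\max_{|j|\le n_\ep}|\chi(j)|$. The increments of $\chi$ are bounded, so $|\chi|\ge\chi^*/2$ on at least $\min(c\chi^*,n_\ep)$ consecutive sites of $[-n_\ep,n_\ep]$. Hence
$$\min(c\chi^*,n_\ep)\big((\chi^*)^2/4-\mu\big)\le\ep^{-3}\rho_2=o(\ep^{-3}).$$
This forces $\chi^*=o(1/\ep)$, so $\rho_1\to0$. Next let
$$g_\eta:=\sup_{\ep<\eta}\ \ep\max_{0\le n\le1/\ep}\Big|\sum_{l=0}^n\chi(l)\Big| .$$
As $\eta\to0$, $g_\eta\to0$ almost surely by Birkhoff's theorem, and hence in $L^2$ by the maximal ergodic theorem. Birkhoff's theorem for $g_\eta^2$ gives $\limsup\rho_3^2\le12T_0\,\Ex g_\eta^2$ for every $\eta$. So $\rho_3\to0$.

In both examples $\rho_1\ls\ep$. The even-indexed $\chi(j)^2$ are bounded and i.i.d., and so are the odd-indexed ones. Hoeffding's inequality and the Borel--Cantelli lemma give $\rho_2\ls\ep^{3/2}|\ln\ep|^{1/2}$. In the transparent case the sums in $\rho_3$ telescope, so $\rho_3\ls\ep$.

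In the translucent case let $n$ be a power of $2$, and put $\xi_j=n^{-1}\max_{0\le l\le n}|\zeta(j)+\dots+\zeta(j+l)|^2$. Doob's inequality gives $\Ex\xi_j^2\ls1$, and $\xi_i$ and $\xi_j$ are independent when $|i-j|>n$. So $\sum_{|j|\le7T_0n^3}\xi_j$ has mean $O(n^3)$ and variance $O(n^4)$. By Chebyshev and Borel--Cantelli it is almost surely $O(n^3)$. Choosing $n/2<1/\ep\le n$ gives $\rho_3^2\ls\ep^5n^4\ls\ep$.
\end{proof}

\section{Scattering by a slab}\label{slabs}

In this section we assume only Hypothesis \ref{hyp}.

\subsection{Transmission and reflection}
For a state $W=(q,p)$ put
$$a_j:=\tfrac12(q(j-1)-p(j)),\qquad b_j:=\tfrac12(q(j-1)+p(j)).$$
If $\dot W=LW$ and $I=[i,k)$ is an interval of integers, then
\begin{equation}\label{flux}
\frac d{dt}\|1_IW\|^2=a_i^2+b_k^2-a_k^2-b_i^2 .
\end{equation}
For sequences solving $LW=(z/\ep)W$, the vector $(q(j-1),p(j))$ is carried to $(q(j),p(j+1))$ by the matrix $\mathsf D\,\mathsf U(m(j))$, where
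$$\mathsf D=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad\mathsf U(s)=\begin{pmatrix}1&zs\\0&1\end{pmatrix}.$$
Let $\mathsf M_I$ be the product of these matrices over $I$. Take the solution with $(a_k,b_k)=(1,0)$ and define
$$\cP_I(z):=a_i,\qquad\cT_I:=1/a_i,\qquad\cR_I:=b_i/a_i .$$
Then $\cP_I$ is half the sum of the entries of $\mathsf M_I$. It is a real polynomial with $\cP_I(0)=1$. The computation behind \eqref{flux} gives $|a_i|^2\ge1+|b_i|^2$ for $\re z\ge0$. So $|\cT_I|^2+|\cR_I|^2\le1$ there, and $\ln|\cP_I|$ is the Poisson integral of its nonnegative boundary values. Thus
\begin{equation}\label{poisson}
\ln\cP_I(z)=\int_0^\infty\frac{z\,d\nu_I(\lambda)}{z^2+\lambda^2}\quad(\re z>0),\qquad d\nu_I=\tfrac2\pi\ln|\cP_I(\ii\lambda)|\,d\lambda\ge0 .
\end{equation}

\begin{lemma}\label{signal}
Let $\dot W=LW$ on $[t_0,t_1]$, and extend $a_j(t)$ and $b_j(t)$ by zero. Their Fourier transforms in $t$ satisfy
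$$\|\cT_I(\ii\ep\omega)\hat a_i-\hat a_k\|_{L^2_\omega}+\|\cR_I(\ii\ep\omega)\hat a_i-\hat b_i\|_{L^2_\omega}\le C\big(\|b_k\|_{L^2_t}+\|1_IW(t_0)\|+\|1_IW(t_1)\|\big)$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Use $q(i-1)=2a_i+p(i)$ and $p(k)=2b_k-q(k-1)$ to regard the equations on $I$ as a linear system with inputs $(a_i,b_k)$ and outputs $(a_k,b_i)$. Let $W^*$ solve this system for $t\ge t_0$, with $W^*(t_0)=0$ and inputs $(a_i,0)$. By the Laplace transform, its outputs have Fourier transforms $\cT_I\hat a_i$ and $\cR_I\hat a_i$.

Apply \eqref{flux} to $W-W^*$ on $[t_0,t_1]$. This bounds the difference of the outputs on that interval, and also $\|1_I(W-W^*)(t_1)\|$, by $\|b_k\|_{L^2_t}+\|1_IW(t_0)\|$. After $t_1$ the inputs vanish, and \eqref{flux} bounds the outputs of $W^*$ by $\|W^*(t_1)\|$.
\end{proof}

\subsection{When the variance is unbounded}
For $0<\kappa\le\frac12$ define
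\begin{equation}\label{D}
\cD_I(\kappa):=\ln\cP_I(\kappa)-\tfrac12\ln\cP_I(2\kappa)=\int_0^\infty\frac{3\kappa^3\,d\nu_I(\lambda)}{(\lambda^2+\kappa^2)(\lambda^2+4\kappa^2)} .
\end{equation}
Then $0\le\cD_I(\kappa)\le\ln\cP_I(\kappa)\le C\kappa|I|$, and $\kappa^{-3}\cD_I(\kappa)$ is nonincreasing in $\kappa$.

\begin{lemma}\label{Dlemma}
There is $C_0=C_0(m_\pm)$ such that $|\cD_{I\cup I'}-\cD_I-\cD_{I'}|\le C_0$ for adjacent intervals $I$ and $I'$. If \eqref{BV} fails, then almost surely, for all $0<T_1<T_2$,
$$\cD_{[T_1/\ep^3,\,T_2/\ep^3)}(\ep)\to\infty\quad\text{as }\ep\to0 .$$
\end{lemma}

\begin{proof}
For $0<\kappa\le1$, the maps $\cZ\mapsto\kappa m(j)+\cZ/(1+\kappa\cZ)$ are uniform contractions of $[\sqrt{m_-},1+m_+]$. So there is a stationary sequence $\cZ_j$ in this interval with
\begin{equation}\label{ric}
\cZ_j-\cZ_{j+1}=\kappa\big(m(j)-\cY_{j+1}^2\big),\qquad\cY_j:=\cZ_j(1+\kappa\cZ_j)^{-1/2}.
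\end{equation}
At $z=\kappa$, this says that $\mathsf M_I^{-1}$ maps $(\cZ_k,-1)$ to $(\cZ_i,-1)\prod_{j=i+1}^k(1+\kappa\cZ_j)$. The matrix $\mathsf M_I$ has nonnegative entries and determinant one. Therefore
$$\ln\cP_I(\kappa)=\sum_{j=i+1}^k\ln(1+\kappa\cZ_j)+O(1),$$
uniformly in $I$ and $\kappa$. This proves the first claim.

Put $\gamma(\kappa):=\Ex\ln(1+\kappa\cZ_0)$ and $\bar\cD(\kappa):=\gamma(\kappa)-\frac12\gamma(2\kappa)$. By monotonicity and Birkhoff's theorem, for every dyadic $\kappa\le\frac12$,
$$\liminf_{\ep\to0}\cD_{[T_1/\ep^3,\,T_2/\ep^3)}(\ep)\ge(T_2-T_1)\,\kappa^{-3}\bar\cD(\kappa).$$
It therefore suffices to deduce \eqref{BV} from the assumption that $\bar\cD(\kappa)\ls\kappa^3$ for dyadic $\kappa$.

Taking expectations in \eqref{ric} gives $\Ex\cY_0^2=1$. Also $\ln(1+\kappa\cZ_0)=2\operatorname{arsinh}(\kappa\cY_0/2)$. Hence
\begin{equation}\label{gam}
1-\gamma(\kappa)/\kappa=\tfrac12\Ex(\cY_0-1)^2+O(\kappa^2).
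\end{equation}
Multiply \eqref{ric} by $\cZ_j^2$ and take expectations. The left side is $\frac13(\cZ_j^3-\cZ_{j+1}^3)+O(\kappa^2)$, so its mean is $O(\kappa^2)$. Since $\cZ_j-\cY_j$ and $\cY_{j+1}-\cY_j$ are $O(\kappa)$, we find for each $n$ that
$$\Ex\cY_0^4=\Ex\big[m(0)\cY_0^2\big]+O(\kappa)=\Ex\Big[\cY_0^2\,\frac1n\sum_{j=1}^nm(j)\Big]+O(n\kappa).$$
Let $\kappa\to0$ and then $n\to\infty$. The ergodic theorem gives $\Ex\cY_0^4\to1$. So $\cY_0\to1$ in $L^2$, and $\gamma(\kappa)/\kappa\to1$.

Now $\gamma(\kappa)/\kappa-\gamma(2\kappa)/(2\kappa)=\bar\cD(\kappa)/\kappa\ls\kappa^2$. Summing over dyadic scales gives $1-\gamma(\kappa)/\kappa\ls\kappa^2$. By \eqref{gam}, $(\cZ_0-1)/\kappa$ is then bounded in $L^2$. Finally, \eqref{ric} gives
$$\sum_{j=0}^{n-1}(m(j)-1)=\frac{\cZ_0-\cZ_n}\kappa+\sum_{j=1}^n(\cY_j^2-1).$$
Letting $\kappa\to0$ with $n$ fixed bounds the left side in $L^2$, independently of $n$.
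\end{proof}

\begin{proposition}\label{fail}
If \eqref{BV} fails, then the following holds almost surely. For all $A,B\in C([-T_0,T_0];H^1)$ with $A(\cdot,0)\ne0$, the solution of \eqref{scaled} with $u(0)=J_0\bA(0)$ satisfies
$$\liminf_{\ep\to0}\ \sup_{|t|\le\Lambda}\|u-J_0\bA\|>0 .$$
\end{proposition}

\begin{proof}
Suppose that the supremum tends to zero along a sequence $\ep\to0$. Fix $T_1\in(0,T_0)$ with $F:=A(\cdot,T_1)\ne0$.

\emph{Step 1: choosing a slab.} Call an interval $I$ \emph{heavy} if $\cD_I(\ep)\ge1+2C_0$. Heavy intervals have $\ep|I|\ge c>0$. By Lemma \ref{Dlemma}, there is a heavy interval of length $o(\ep^{-3})$ that starts at $T_1/\ep^3$. Let $3I$ denote the concentric triple of $I$. As long as $3I$ contains a heavy interval of length at most $|I|/2$, replace $I$ by that interval.

This process ends with a heavy $I$ for which $\ep^3j\to T_1$ uniformly over $j\in3I$. Any $I'$ with $I\subset I'\subset3I$ is a union of at most seven intervals that are not heavy. Almost additivity gives
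\begin{equation}\label{doubling}
1\le\cD_{I'}(\ep)\le C\qquad(I\subset I'\subset3I).
\end{equation}

\emph{Step 2: the crossing is linear.} Let $d=\ep|I|$, so that $c\le d=o(\ep^{-2})$. Fix $j_0\in I$ and $N\ge4$. Put $[t_0,t_1]=[\ep j_0-Nd,\,\ep j_0+Nd]$ and $W(t)=e^{(t-t_0)L}u(t_0)$.

For fixed $K$ we have $\|(1-\Pi_K)W\|\le o(1)+C/K$, because $\|LJ_0\bA\|\ls1$. By \eqref{sob}, the approximator $\Pi_KW$ has residual at most $C_K\ep^2$, and its time derivative is at most $C_K$ in $\ell^\infty$. Since $\ep^2(t_1-t_0)\to0$, Lemma \ref{stab} gives $\limsup\sup_{[t_0,t_1]}\|u-W\|\le C/K$ for every $K$. So $\sup_{[t_0,t_1]}\|u-W\|\to0$.

On this time interval the $B$ wave is far from $3I$, and $A(\cdot,\ep^2t)\to F$ in $H^1$. Hence the signals of $W$ satisfy
$$\delta^2:=\sup_{t_0\le t\le t_1}\ep\sum_{j\in3I}\big(|a_j-F(\ep j-t)|^2+|b_j|^2\big)\to0 .$$
Now let $N\to\infty$ so slowly that $N\delta^2\to0$. By averaging, there are a site $i$ in the left third of $3I$ and a site $k$ in the right third at which
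$$\int_{t_0}^{t_1}\big(|a_j-F(\ep j-t)|^2+|b_j|^2\big)dt\le2N\delta^2\qquad(j=i,k).$$
Let $I'=[i,k)$. Since $Nd\to\infty$, the norm $\|1_{I'}W\|$ tends to zero at $t_0$ and at $t_1$. Lemma \ref{signal} yields
\begin{equation}\label{trans}
\big\|\big(\cT_{I'}(\ii\ep\omega)-e^{-\ii\omega\ep(k-i)}\big)\hat F(-\omega)\big\|_{L^2_\omega}\to0 .
\end{equation}

\emph{Step 3: analytic continuation.} Put $g(z):=\cP_{I'}(\ep)^z\,\cT_{I'}(\ep z)$. Then $g(1)=1$, and $g(2)=e^{2\cD_{I'}(\ep)}\ge e^2$. By \eqref{poisson}, for a rescaled measure $\nu\ge0$,
$$\ln g(z)=\int_0^\infty\Big(\frac z{1+\lambda^2}-\frac z{z^2+\lambda^2}\Big)d\nu(\lambda).$$
By \eqref{D} and \eqref{doubling}, $\int\la\lambda\ra^{-4}d\nu\le C$. Consider the half-disc $\{\re z>0,\ |z|<R\}$. There the integrand is $O_R(\lambda^{-4})$ for $\lambda>2R$. For $\lambda\le2R$ its real part is at most $R$, because $\re\frac z{z^2+\lambda^2}\ge0$. So $|g|\le C_R$ on the half-disc, uniformly in $\ep$.

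Let $\tau=\ln\cP_{I'}(\ep)-\ep(k-i)$. Choose $R>2$ so that $\hat F$ is nonzero on a subset of $(-R,R)$ of positive measure. By \eqref{trans}, $g(\ii\omega)-e^{\ii\omega\tau}\to0$ in measure on that set. Pass to a subsequence on which $\tau$ has one sign. If $\tau\le0$, consider $g-e^{\tau z}$. If $\tau\ge0$, consider $ge^{-\tau z}-1$.

In either case we have uniformly bounded analytic functions on the half-disc, which tend to zero in measure on a boundary set of positive length. By the two-constants theorem they tend to zero in the interior; this is the Khinchin--Ostrowski argument. At $z=1$ we get $\tau\to0$. At $z=2$ we then get $g(2)\to1$, a contradiction.
\end{proof}

\subsection{Reflection in the translucent lattice}

\begin{lemma}\label{reflect}
For the translucent lattice with $\sigma>0$, there is $c>0$ such that almost surely the following holds for all large $n$. If $I=[i,i+n)$ with $0\le i\le2n$, and $\mathcal J\subset[n^{-0.34},n^{-0.33}]$ is an interval with $|\mathcal J|\ge3n^{-1/2}$, then
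$$\int_{\mathcal J}|\cR_I(\ii\lambda)|^2d\lambda\ge c\,n\int_{\mathcal J}\lambda^4d\lambda .$$
\end{lemma}

\begin{proof}
Let $z=\ii\lambda$. We have $\mathsf D\,\mathsf U(m(j))=\mathsf U(\zeta(j))\,\mathsf K_j\,\mathsf U(-\zeta(j-1))$, where
$$\mathsf K_j=\begin{pmatrix}1-z^2\zeta(j)&-z^3\zeta(j)^2\\z&1+z^2\zeta(j)\end{pmatrix}\mathsf U(1).$$
These matrices are i.i.d. Their mean has trace $2-\lambda^2$ and determinant $1+\sigma^2\lambda^4$. Its eigenvalues are $re^{\pm\ii\theta}$, with $r=1+O(\lambda^4)$ and $\theta'(\lambda)=1+O(\lambda)$. Its eigenvector coordinates differ from $(a,b)$ by a matrix $1+O(\lambda)$. In those coordinates $\mathsf K_j=\Omega+\mathsf X_j$, where $\Omega$ is diagonal and the $\mathsf X_j$ are independent and centered, with
$$\mathsf X_j=\lambda^2\zeta(j)\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\lambda^3).$$

Renumber the sites of $I$ as $1,\dots,n$. Put $\mathsf Q_j=\Omega^{-j}\mathsf K_j\cdots\mathsf K_1$ and $\tilde{\mathsf X}_j=\Omega^{-j}\mathsf X_j\Omega^{j-1}=O(\lambda^2)$. Then $\mathsf Q_j=\mathsf Q_{j-1}+\tilde{\mathsf X}_j\mathsf Q_{j-1}$ is a martingale. Since $n\lambda^4\to0$, two applications of Burkholder's inequality give, for every $2\le p<\infty$,
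$$\max_j\|\mathsf Q_j-1\|_{L^p}\ls_p\sqrt n\,\lambda^2,\qquad\Big\|\mathsf Q_n-1-\sum_j\tilde{\mathsf X}_j\Big\|_{L^p}\ls_pn\lambda^4 .$$
In the coordinates $(a,b)$ we have $\cR_I=-(\mathsf M_I)_{21}/(\mathsf M_I)_{22}$, and $|(\mathsf M_I)_{22}|=|\cP_I|\ge1$. The outer factors $\mathsf U(\pm\zeta)$ are $1+O(\lambda)$, and $r^n=1+O(n\lambda^4)$. Consequently
\begin{equation}\label{born}
|\cR_I(\ii\lambda)|=\lambda^2\Big|\sum_{j\in I}\zeta(j)e^{2\ii j\theta(\lambda)}\Big|+O_{L^p}(n^{-0.32}).
\end{equation}

First let $|\mathcal J|=n^{-1/2}$. By Minkowski's and Markov's inequalities, the root mean square over $\mathcal J$ of the remainder in \eqref{born} is at most $n^{-0.3}$, except with probability $O(n^{-10})$. The integral
$$\int_{\theta(\mathcal J)}\Big|\sum_{j\in I}\zeta(j)e^{2\ii j\theta}\Big|^2d\theta$$
is a nonnegative quadratic form in the $\zeta(j)$. Its matrix has trace $n|\theta(\mathcal J)|$ and norm at most $2\pi$. By the Hanson--Wright inequality \cite{RV}, such a form is at least half its mean, except with probability $2\exp(-c\,\text{trace}/\text{norm})\le2e^{-c'\sqrt n}$.

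So the first term of \eqref{born} has root mean square at least $c\sqrt n\,\lambda^2\ge cn^{-0.18}$, and it dominates the remainder. Take a union bound over $i$ and over a grid of intervals of length $n^{-1/2}$, and apply Borel--Cantelli. Summing over the grid intervals contained in a longer $\mathcal J$ finishes the proof.
\end{proof}

\section{The main theorem}\label{event}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Fix $T_0>0$ and $\Phi,\Psi\in X^7$, not both zero. Solve \eqref{FPUT} with data $\ep^2(\Phi(\ep j),\Psi(\ep j))$. Let $A(\cdot,0)=\frac12(\Phi-\Psi)$ and $B(\cdot,0)=\frac12(\Phi+\Psi)$, and define $\cE$ by \eqref{err}. The following statements hold almost surely.
\begin{enumerate}
\item[(a)] If \eqref{BV} holds and $A,B$ solve \eqref{KdV} with $\mu$ given by \eqref{mu}, then $\cE(\ep)=o(\ep^{3/2})$.
\item[(b)] If \eqref{BV} fails, then $\liminf_{\ep\to0}\ep^{-3/2}\cE(\ep)>0$ for every choice of $A,B\in C([-T_0,T_0];H^1)$ with these initial values. In particular, no choice of coefficients in \eqref{KdV} gives a valid approximation.
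\item[(c)] For the transparent lattice with $\sigma>0$, and $A,B$ as in (a), there are $c,C>0$ such that $c\,\ep^{5/2}\le\cE(\ep)\le C\ep^{5/2}$ for all small $\ep$.
\item[(d)] For the translucent lattice with $\sigma>0$, and $A,B$ as in (a), there are $c,C>0$ such that $c\,\ep^2\le\cE(\ep)\le C\ep^2$ for all small $\ep$.
\end{enumerate}
The upper bounds also hold when $\sigma=0$.
\end{theorem}

\begin{proof}
Part (a) and the upper bounds follow from Theorem \ref{det} and Lemma \ref{rho}. The symmetry $(q,p,t)\mapsto(q,-p,-t)$ keeps the masses and exchanges the roles of $A$ and $B$. So we may assume $A_0:=A(\cdot,0)\ne0$. Part (b) is then Proposition \ref{fail}. For the lower bounds, put $\delta:=\sup_{|t|\le\Lambda}\|u-J_0\bA\|$.

\emph{The lower bound in (c).} Let $Q$ and $P$ be the sum and the difference $B-A$ of the components of $\bA$. Then $P_t=Q_x+O(\ep^2)$ in $H^1$. Fix a rescaled time $t$, independent of $\ep$. By \eqref{scaled},
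$$m\,(p(t)-p(0))=\ep^{-1}\int_0^t\delta^-(q+\ep^2q^2)\,ds .$$
Replace $(q,p)$ by the samples of $(Q,P)$ in the linear terms, and bound the quadratic term using $\|q\|_{\ell^\infty}\ls\ep^{-1/2}$. This gives
$$\Big(\ep\sum_j(m(j)-1)^2\big(P(\ep j,t)-P(\ep j,0)\big)^2\Big)^{1/2}\ls\delta/\ep+\ep^{1/2}.$$
By the ergodic theorem, the square of the left side tends to
$$\Var m(0)\cdot\|P_0(\cdot,t)-P_0(\cdot,0)\|_{L^2}^2,\qquad P_0(x,t):=B(x+t,0)-A(x-t,0).$$
This is positive if $t$ is large enough. Hence $\delta\gtrsim\ep$.

\emph{The lower bound in (d).} Fix $0<T\le T_0$ and put $d=T/(5\ep^2)$. Below, $c$ and $C$ do not depend on $T$, while $C_T$ may. Let $W=e^{tL}u(0)$ and
$$\delta_T:=\sup_{0\le t\le5d}\|W-J_0E(t)\bA(0)\| .$$
Let $\alpha(x,t)$ be the first component of $E(t)\bA(0)$. On the sites with $\ep j\in[d,4d]$, the second component has norm at most $C_T\ep$. By averaging, there are sites with $\ep i\in[d,2d]$ and $\ep k\in[3d,4d]$ such that, in $L^2(0,5d)$,
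$$\|a_i-\alpha(\ep i,\cdot)\|+\|b_i\|+\|b_k\|\le C\delta_T+C_T\ep .$$
Let $I=[i,k)$. At $t=0$ and $t=5d$, both pulses are centered at distance at least $d$ from $\ep I$. So $\|1_IW\|$ obeys the same bound at these two times.

The function $\alpha(\ep i,t)1_{[0,5d]}(t)$ differs by at most $C_T\ep$ in $L^2(\R)$ from $(e^{-\mu\ep^3i\,\partial^3/2}A_0)(\ep i-t)$. The Fourier transform of the latter has modulus $|\hat A_0|$. Lemma \ref{signal} therefore gives
$$\|\cR_I(\ii\ep\omega)\hat A_0(\omega)\|_{L^2_\omega}\le C\delta_T+C_T\ep .$$
Since $\hat A_0$ is continuous and nonzero, it is bounded away from zero on some interval $[\omega_1,\omega_2]\subset(0,\infty)$. Apply Lemma \ref{reflect} with $\mathcal J=[\ep\omega_1,\ep\omega_2]$ and $n=k-i\asymp T/\ep^3$. It shows that the left side is at least $c\sqrt{T\ep}$. Thus $\delta_T\ge c\sqrt{T\ep}$ for small $\ep$. By \eqref{short} and Lemma \ref{rho},
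$$\delta\ge c\sqrt{T\ep}-C\big(T\sqrt\ep+\ep\big).$$
Choosing $T$ small gives $\delta\gtrsim\sqrt\ep$.
\end{proof}

\begin{remark}
Theorem \ref{det} is deterministic and applies beyond these examples. For periodic masses, for instance, $\rho\ls\ep$, and we recover the error $O(\ep^{5/2})$ of \cite{CCPS,GMWZ}.
\end{remark}

\section{What remains}\label{next}

\begin{enumerate}
\item When $\chi$ is unbounded, Theorem \ref{det} gives the relative error $\rho^{2/3}$. We do not know whether this can be replaced by $\rho$ for $X^7$ data.
\item The string of Section \ref{string} can accommodate variable springs. What is the analogue of \eqref{BV} when both the masses and the springs are random?
\item When \eqref{BV} fails, Theorem \ref{main} excludes KdV but does not identify a replacement. If the variance in \eqref{BV} grows logarithmically, the quantity $\cD_I$ suggests a damped equation on a slightly shorter time scale.
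\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BG} A.~Benoit and A.~Gloria, \emph{Long-time homogenization and asymptotic ballistic transport of classical waves}, arXiv:1701.08600.

\bibitem{BD} R.~Bessonov and S.~Denisov, \emph{Szeg\H{o} condition, scattering, and vibration of Krein strings}, arXiv:2203.07132.

\bibitem{Br} R.~C.~Bradley, \emph{An $L^p$ `cousin of coboundary' theorem for random fields}, J. Aust. Math. Soc. 85 (2008), 51--58.

\bibitem{CCPS} M.~Chirilus-Bruckner, C.~Chong, O.~Prill and G.~Schneider, \emph{Rigorous description of macroscopic wave packets in infinite periodic chains of coupled oscillators by modulation equations}, Discrete Contin. Dyn. Syst. Ser. S 5 (2012), 879--901.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999), 341--347.

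\bibitem{Den} S.~Denisov, \emph{On the existence of wave operators for some Dirac operators with square summable potential}, Geom. Funct. Anal. 14 (2004), 529--534.

\bibitem{DGR} M.~Duerinckx, A.~Gloria and M.~Ruf, \emph{A spectral ansatz for the long-time homogenization of the wave equation}, arXiv:2303.07684.

\bibitem{GMWZ} J.~Gaison, S.~Moskow, J.~D.~Wright and Q.~Zhang, \emph{Approximation of polyatomic FPU lattices by KdV equations}, Multiscale Model. Simul. 12 (2014), 953--995.

\bibitem{HJ} Y.~Hong and J.~Jang, \emph{Long-time Korteweg--de Vries approximation for the Fermi--Pasta--Ulam--Tsingou system}, arXiv:2609.30668.

\bibitem{HMWW} H.~J.~Hupkes, J.~A.~McGinnis, R.~W.~S.~Westdorp and J.~D.~Wright, \emph{Radiating solitary waves in an FPUT lattice with random coefficients}, arXiv:2509.20165.

\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, in Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

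\bibitem{KL} H.~Koch and R.~Liu, \emph{The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit}, arXiv:2609.27190.

\bibitem{MW0} J.~A.~McGinnis and J.~D.~Wright, \emph{Using random walks to establish wavelike behavior in an FPUT system with random coefficients}, arXiv:2104.00463.

\bibitem{MW} J.~A.~McGinnis and J.~D.~Wright, \emph{Approximation of (some) random FPUT lattices by KdV equations}, Physica D 463 (2024), 134154; arXiv:2308.06115.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. 18 (2013), no.~82.

\bibitem{SW} G.~Schneider and C.~E.~Wayne, \emph{Counter-propagating waves on fluid surfaces and the continuum limit of the Fermi--Pasta--Ulam model}, in Equadiff 99, World Scientific, 2000, 390--404.

\bibitem{Tor} S.~Torquato, \emph{Hyperuniform states of matter}, Phys. Rep. 745 (2018), 1--95.

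\end{thebibliography}
\end{document}
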